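\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\def\eps{\varepsilon}

\begin{document}
\title[Optimal interior $C^2$ estimate]{The optimal interior $C^2$ estimate for the Monge-Amp\`ere equation in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal form of the purely interior $C^2$ estimate for the planar Monge-Amp\`ere equation. For every positive Dini continuous right hand side, the largest Hessian that a solution of large height $M$ can have at a given point is comparable to $e^{\kappa M}$, where $\kappa$ is given by a one-dimensional eigenvalue problem. For $\det D^2u=1$ in the unit disc the bound is $e^{\pi M/2}$, with the best possible factor $1$, and we identify extremal solutions for every height.
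\end{abstract}

\maketitle

\section{Introduction}

We study convex solutions of the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\det D^2u=f\quad\text{in }\Omega\subset\mathbb R^2,
\end{equation}
where $f$ is positive and $\Omega$ is a convex domain with $B_r(0)\subset\Omega\subset B_R(0)$. We call $u$ \emph{normalised} if $u(0)=0$ and $Du(0)=0$, and we write $|D^2u|$ for the largest eigenvalue of $D^2u$.

Heinz \cite{H59} proved that, for sufficiently regular $f$, the Hessian at an interior point is bounded in terms of the height of the solution, with no condition on the boundary values. Pogorelov's example \cite{P} shows that this fails in higher dimensions. In the plane it is natural to ask how the bound depends on the height.

Let $\Omega=B_1(0)$, let $u$ be normalised, and put $M=\sup u$. For $f\in C^{1,1}$, Chen, Han and Ou \cite{CHO} used the maximum principle to prove
\begin{equation}\label{old}
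|D^2u(0)|\le C_1e^{C_2M^2}.
\end{equation}
Liu \cite{Liu} obtained an estimate of the same form for H\"older continuous $f$ by the partial Legendre transform, and remarked that Dini continuity suffices. For $f\equiv1$ the equation is a special Lagrangian equation, and a theorem of Warren and Yuan \cite{WY} gives the better bound $C_1e^{C_2M}$, with unspecified constants. In this case exponential growth is known to be unavoidable; it is seen, for example, in the partial Legendre transforms of $\eps\cosh y_1\cos y_2$. To our knowledge, \eqref{old} is the best estimate available for general H\"older continuous $f$, and the optimal constants have not been found even for $f\equiv1$.

In this paper we determine the optimal growth for each $f$ and each $\Omega$. We assume throughout that
\begin{equation}\label{hyp}
0<\lambda\le f\le\Lambda,\qquad |f(x)-f(y)|\le\omega(|x-y|),\qquad \int_0^1\frac{\omega(s)}s\,ds<\infty,
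\end{equation}
where $\omega$ is concave and nondecreasing, with $\omega(0)=0$. In the setting of \cite{Liu}, our estimate is the following.

\begin{theorem}\label{thm1}
Let $u$ be a normalised convex solution of \eqref{MA} in $B_R(0)$, with $f$ satisfying \eqref{hyp}. Then
\begin{equation}\label{est1}
|D^2u(0)|\le C\exp\Big(\frac{\pi}{2\sqrt\lambda}\,\frac{\sup_{B_R}u}{R^2}\Big),
\end{equation}
where $C$ depends only on $\lambda,\Lambda,\omega$ and $R$.
\end{theorem}

This is a consequence of a two-sided estimate. For a chord $I$ of $\overline\Omega$ through the origin, let $d(I)$ be the largest distance from a point of $\overline\Omega$ to the line containing $I$. Parametrise $I$ by arclength, and define $k(I)>0$ and $\kappa$ by
\begin{equation}\label{kappa}
k(I)^2=\min_{0\ne\phi\in H^1_0(I)}\frac{\int_I(\phi')^2}{\int_If\phi^2},\qquad
\kappa=\kappa(\Omega,f)=\sup_I\frac{k(I)}{d(I)}.
\end{equation}
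The best possible interior estimate is the function
\[
H(M)=\sup\big\{|D^2u(0)|:\ u\text{ is a normalised convex solution of \eqref{MA}},\ u\le M\big\}.
\]

\begin{theorem}\label{thm2}
Assume \eqref{hyp}. There is a constant $C$, depending only on $\lambda,\Lambda,\omega,r$ and $R$, such that every normalised convex solution of \eqref{MA} satisfies
\begin{equation}\label{est2}
|D^2u(0)|\le Ce^{\kappa\sup_\Omega u}.
\end{equation}
Moreover,
\begin{equation}\label{two}
C^{-1}e^{\kappa M}\le H(M)\le Ce^{\kappa M}\quad\text{for all }M\ge C.
\end{equation}
\end{theorem}

Thus, for every $f$ and $\Omega$, only the constant factor in \eqref{est2} can be improved. For the model equation in the disc we also find this factor, and we solve the extremal problem for every height. For $\tau\ge0$ and $j\in\mathbb N$, let $U_{\tau,j}$ be the convex solution of
\begin{equation}\label{Utau}
\det D^2U_{\tau,j}=1\ \text{ in }B_1,\qquad U_{\tau,j}=\min\{\tau,j|x_1|\}\ \text{ on }\partial B_1,
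\end{equation}
and let $U_\tau$ be its increasing limit as $j\to\infty$. One may regard $U_\tau$ as the solution with boundary value $0$ at $(0,\pm1)$ and $\tau$ on the rest of the circle.

\begin{theorem}\label{thm3}
Let $f\equiv1$ and $\Omega=B_1(0)$.
\begin{itemize}
\item[(i)] Every bounded normalised convex solution satisfies
\[
|D^2u(0)|<\exp\Big(\frac\pi2\sup_{B_1}u\Big).
\]
\item[(ii)] $H(M)\,e^{-\pi M/2}\to1$ as $M\to\infty$.
\item[(iii)] For each $M\ge\frac12$ there is a unique $\tau\ge0$ with $\tau-U_\tau(0)=M$, and $H(M)$ is attained by $U_\tau-U_\tau(0)$.
\end{itemize}
\end{theorem}

Comparison with $\frac12|x|^2$ shows that no normalised solution has height less than $\frac12$, so (iii) covers the whole range.

As in \cite{Liu}, we first bound the Hessian by the modulus of convexity and then estimate that modulus. Here each step may lose only a constant factor. If $|D^2u(0)|$ is large, we show that $u$ is of order $|D^2u(0)|^{-1}$ along a segment which almost crosses $\Omega$. We then compare $u$ with barriers modelled on $s\log(s/\phi(t))$, where $s$ is the distance to the segment and $\phi$ is a minimiser in \eqref{kappa}. For $\phi=\cos t$, this function is, up to a linear term, the partial Legendre transform of $e^{y_1}\cos y_2$. Behaviour of the type $s\log s$ near a flat edge is familiar from boundary regularity, see \cite{Le,Ru}; what we need is its exact coefficient.

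Theorem \ref{thm3} is a counterpart of Finn's gradient estimate for minimal graphs \cite{F63}, in which the exponent $\pi/2$ also appears. Its proof adapts the method of Finn and Osserman \cite{FO}, who counted the sign changes of the difference between a minimal graph and Scherk's surface. In place of Scherk's surface we use solutions on a square which are affine on each side. Such solutions are known as surface tensions of dimer models \cite{KOS}; we verify directly the formulas that we use.

\section{Proof of theorems}

A constant is \emph{universal} if it depends only on $\lambda,\Lambda,\omega,r,R$. The letters $c,C$ denote positive universal constants. Equations and inequalities for $\det D^2u$ are understood in the sense of Aleksandrov. We use John's lemma, the comparison principle, the superadditivity of the Monge-Amp\`ere measure, and the following facts, in which $E\subset\mathbb R^2$ is a bounded convex domain and $v\in C(\overline E)$ is convex. A general reference is \cite{Fi}.

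\begin{itemize}
\item[(F1)] If $\det D^2v\ge\lambda$, then $|E|\le C\osc_Ev$.
\item[(F2)] If $\det D^2v\le\Lambda$ and $v=0$ on $\partial E$, then $|v(x)|^2\le C|E|\diam(E)\dist(x,\partial E)$.
\item[(F3)] Suppose that $B_1\subset E\subset B_2$, that $v=0$ on $\partial E$, and that $\det D^2v=f$ with $f$ as in \eqref{hyp}. Then $v\in C^2(E)$, and $|D^2v(x)|$ is bounded in terms of $\lambda,\Lambda,\omega$ and a lower bound for $\dist(x,\partial E)$. See \cite{C90} for H\"older continuous $f$ and \cite{JW} for Dini continuous $f$.
\item[(F4)] The Dirichlet problem for $\det D^2v=f$ has a unique convex solution in $C(\overline E)$ if the boundary data are continuous and $E$ is strictly convex, or if the data are the trace of a convex function in $C(\overline E)$, see \cite{Ha}.
\end{itemize}
Solutions of \eqref{MA} are strictly convex \cite{A42,H59}, so they belong to $C^2(\Omega)$ by (F3).

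\subsection{Interior $C^2$ estimate}

For a normalised solution $u\in C(\overline\Omega)$, we measure the modulus of convexity at the origin by
\[
m=\min_{\partial\Omega}u>0.
\]
The usual normalisation of sections shows that $m$ determines the size of the Hessian.

\begin{lemma}\label{lemH}
Every normalised convex solution $u\in C(\overline\Omega)$ of \eqref{MA} satisfies
\[
\frac cm\le|D^2u(0)|\le\frac Cm.
\]
\end{lemma}

\begin{proof}
Let $S=\{u<m\}$. Then $u=m$ on $\partial S$ and $r\le\diam S\le2R$. By John's lemma, $S=AE+b$ for some matrix $A$ and some convex domain $E$ with $B_1\subset E\subset B_2$. Hence $r/4\le\|A\|\le R$. The function
\[
v(y)=\frac{u(Ay+b)-m}{|\det A|}
\]
vanishes on $\partial E$, and $\det D^2v=f(Ay+b)$ has modulus of continuity $\omega(R\,\cdot)$. By (F1) and (F2), the number $|\min v|=m/|\det A|$ lies between $c$ and $C$, and the minimum point $y_0=-A^{-1}b$ satisfies $\dist(y_0,\partial E)\ge c$. By (F3) and the equation, both eigenvalues of $D^2v(y_0)$ lie between $c$ and $C$. Therefore $|D^2u(0)|$ is comparable to
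\[
|\det A|\,\|A^{-1}\|^2=\frac{\|A\|^2}{|\det A|},
\]
which is comparable to $1/m$.
\end{proof}

\subsection{Modulus of convexity}\label{s22}

In this subsection $u\in C^2(\Omega)\cap C(\overline\Omega)$ is a normalised convex function, and we assume only that
\begin{equation}\label{ineq}
f\le\det D^2u\le\Lambda\quad\text{in }\Omega.
\end{equation}
By definition, $u\le m$ on a segment from the origin to $\partial\Omega$. To obtain the optimal exponent, we need a bound of the same order on the other side of the origin, up to distance $Cm$ from the boundary.

\begin{lemma}\label{lemopp}
Let $[z_-,z_+]$ be a chord through the origin with $u(z_+)=m$. Then there is a point $y\in\overline\Omega$ such that $|y-z_-|\le Cm$ and $u(y)\le Cm$.
\end{lemma}

\begin{proof}
Choose coordinates so that $z_\pm=(0,\pm t_\pm)$, where $r\le t_\pm\le R$. For $h\ge m$, the convex set $\{u\le h\}$ contains $[0,z_+]$, and its area is at most $Ch$ by (F1). Hence
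\begin{equation}\label{thin}
\{u\le h\}\subset\{|x_1|\le C_1h\}\quad\text{for }h\ge m,
\end{equation}
with $C_1$ universal. Put $C_2=10C_1R/r$.

We claim that there is a universal $\eta\in(0,r/4]$ with the following property. Suppose that $h\ge m$, that $0\le\tau<\tau'\le\min\{\tau+\eta,\,t_--C_2h\}$, and that $u(\bar x)\le h$ at a point with $\bar x_2=-\tau$. Then $u\le4h$ at some point of $\overline\Omega\cap\{x_2=-\tau'\}$.

Suppose not, and set
\[
\ell(x)=4h\,\frac{r/2-x_2}{r/2+\tau'},\qquad E=\{x\in\Omega:\ x_2>-\tau',\ u(x)<\ell(x)\}.
\]
By \eqref{thin}, the convex domain $E$ lies in the rectangle $\{|x_1|\le4C_1h,\ -\tau'\le x_2\le r/2\}$. By the choice of $C_2$, this rectangle lies in the interior of the convex hull of $B_r\cup\{z_-\}$, and so in $\Omega$. Since $u>\ell$ on $\{x_2=-\tau'\}$, it follows that $u=\ell$ on $\partial E$.

Let $(t_1,t_2)$ be the projection of $E$ to the $x_2$-axis. Since $u(0,t)\le ht/r$ for $0\le t\le r$, the set $E$ contains $0$ and $(0,r^2/(4R))$. Thus $t_2-t_1\ge c$. Since $\eta\le r/4$, we have $\ell(\bar x)\ge2h$. Hence $\bar x\in E$, and $\bar x_2-t_1\le\eta$.

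Write $E=A\hat E+b$ with $B_1\subset\hat E\subset B_2$. By (F1), $|\det A|\le Ch$. The lines $x_2=t_1$ and $x_2=t_2$ correspond to parallel supporting lines of $\hat E$ which are at most $4$ apart. So the point corresponding to $\bar x$ is within $4\eta/(t_2-t_1)$ of $\partial\hat E$. Applying (F2) to $(u-\ell)(Ay+b)/|\det A|$, we obtain
\[
h\le(\ell-u)(\bar x)\le Ch\,\eta^{1/2}.
\]
This is false for a small universal $\eta$, which proves the claim.

Let $n=\lceil R/\eta\rceil$ and $\tau_*=t_--C_24^nm$. If $\tau_*\le0$, take $y=0$. Otherwise start at the origin and apply the claim with $\tau=i\tau_*/n$, $\tau'=(i+1)\tau_*/n$ and $h=4^im$, for $i=0,\dots,n-1$. This gives a point $y$ with $y_2=-\tau_*$ and $u(y)\le4^nm$. By \eqref{thin}, $|y_1|\le C_14^nm$.
\end{proof}

We next introduce the barriers. Fix a chord $I=[z_-,z_+]$ through the origin, of length $2L$, and write
\[
k=k(I),\qquad Z(t)=\tfrac{1+t}2z_++\tfrac{1-t}2z_-,\qquad g(t)=f(Z(t)).
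\]
Then $r\le L\le R$ and $c\le k\le C$. Let $\phi$ be the positive solution of
\[
-\phi''=k^2L^2g\,\phi\ \text{ in }(-1,1),\qquad\phi(\pm1)=0,\qquad\max\phi=1.
\]
Since $\phi$ is concave, the function $\gamma=-\log\phi$ satisfies
\begin{equation}\label{gam}
0\le\gamma(t)\le\log\frac2{1-|t|}.
\end{equation}
Also $\gamma''=(\gamma')^2+k^2L^2g$. So for $s>0$, any function of the form $\Psi(s,t)=a(s)+s\gamma(t)$ satisfies
\begin{equation}\label{detPsi}
\det D^2\Psi=(sa''-1)(\gamma')^2+sa''\,k^2L^2g.
\end{equation}
We also recall the projective covariance of the equation. If $w(y)=(1+by_1)\,v\big(y/(1+by_1)\big)$, then on $\{1+by_1>0\}$ the function $w$ is convex when $v$ is, and
\begin{equation}\label{proj}
\det D^2w(y)=(1+by_1)^{-4}\,(\det D^2v)\Big(\frac y{1+by_1}\Big).
\end{equation}
Errors will be absorbed by the Dini modulus
\[
\theta(s)=C_*\big(s+\omega(s)\big),
\]
where $C_*$ is a large universal constant.

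\begin{lemma}\label{lemtri}
Let $\delta>0$, and suppose that $y_\pm\in\overline\Omega$ satisfy $|y_\pm-z_\pm|\le\delta$ and $u(y_\pm)\le\delta$. If $P\in\overline\Omega$ has distance $d\ge r$ from the line containing $I$, then
\begin{equation}\label{tri}
\log\frac1\delta\le\frac{k(I)}d\,u(P)+C.
\end{equation}
\end{lemma}

\begin{proof}
Since $u\ge0$, we may assume that $\delta$ is less than a small universal constant. The triangle $T$ with vertices $y_-,y_+,P$ then has area $|T|\ge Ld(1-C\delta)>0$. Put $Y(t)=\frac{1+t}2y_++\frac{1-t}2y_-$ and
\[
w(s,t)=(1+s)\,u(x),\qquad x=\frac{Y(t)+sP}{1+s}\in T,\qquad (s,t)\in[0,1]\times[-1,1].
\]
By convexity,
\begin{equation}\label{wb}
0\le w\le\delta+s\,u(P).
\end{equation}
We have $|x-Z(t)|\le\delta+2Rs$. By \eqref{proj}, \eqref{ineq} and \eqref{hyp}, the function $w$ is convex and, for $C_*$ large,
\begin{equation}\label{detw}
\det D^2w\ge(1+s)^{-4}|T|^2f(x)>L^2d^2g(t)\,e^{-\theta(s+\delta)}
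\end{equation}
in the open rectangle.

Define $a$ by
\[
a(0)=0,\qquad a'(s)=1-\int_s^1e^{-\theta(\sigma+\delta)}\frac{d\sigma}\sigma,
\]
and let $\Psi=a(s)+s\gamma(t)$. Since $sa''=e^{-\theta(s+\delta)}\le1$, formulas \eqref{detPsi} and \eqref{detw} give
\begin{equation}\label{strict}
\det\Big(\frac dkD^2\Psi\Big)<\det D^2w.
\end{equation}
Moreover $a(1)\ge\int_0^1(1+\log s)\,ds=0$, and $\gamma(t)\to\infty$ as $t\to\pm1$. Hence $\liminf\Psi\ge0$ at every boundary point of the rectangle. Suppose that
\[
w-\delta-s\,u(P)-\frac dk\Psi
\]
is positive somewhere. By \eqref{wb} it has an interior maximum. There $0\le D^2w\le\frac dkD^2\Psi$, contrary to \eqref{strict}. So this function is nonpositive.

Now take $s=\delta$, and take $t$ with $\gamma(t)=0$. Since $w\ge0$ and $a$ is convex,
\[
-\frac kd\big(1+u(P)\big)\le\frac{a(\delta)}\delta\le a'(\delta)\le1+\log\delta+\int_\delta^1\frac{\theta(2\sigma)}\sigma\,d\sigma.
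\]
The integral and $k/d$ are universally bounded, and \eqref{tri} follows.
\end{proof}

\begin{corollary}\label{com}
Under the assumption \eqref{ineq}, we have $m\ge c\,e^{-\kappa\sup_\Omega u}$.
\end{corollary}

\begin{proof}
Let $I=[z_-,z_+]$ and $y$ be as in Lemma \ref{lemopp}. Apply Lemma \ref{lemtri} with $y_+=z_+$, $y_-=y$, $\delta=Cm$, and a point $P$ for which $d=d(I)$.
\end{proof}

\begin{proof}[Proof of \eqref{est2} and of Theorem \ref{thm1}]
For $u\in C(\overline\Omega)$, estimate \eqref{est2} follows from Lemma \ref{lemH} and Corollary \ref{com}. In general, apply it in $\varrho\Omega$ with $\frac12<\varrho<1$. The constants are uniform in $\varrho$, and $\kappa(\varrho\Omega,f)\to\kappa(\Omega,f)$ as $\varrho\to1$, by \eqref{kappa} and the uniform continuity of $f$.

If $\Omega=B_R(0)$, then $d(I)=R$ and $k(I)\le\pi/(2R\sqrt\lambda)$ for every $I$. This gives \eqref{est1}.
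\end{proof}

\subsection{Optimality of the exponent}

Fix a chord $I$ through the origin, and keep the notation of \S\ref{s22}. Let $\nu$ be a unit normal to $I$, and introduce coordinates $(s,t)$ by $x=Z(t)+s\nu$. For $N>0$, let $u_N$ be the convex solution of
\begin{equation}\label{uN}
\det D^2u_N=f\ \text{ in }\Omega,\qquad u_N=N|s|\ \text{ on }\partial\Omega.
\end{equation}

\begin{lemma}\label{lemsub}
If $N\ge C$, then $-Ce^{-kN}\le u_N\le N|s|$ in $\Omega$.
\end{lemma}

\begin{proof}
The upper bound follows from the comparison principle. For the lower bound we construct a subsolution.

The supporting lines of $\Omega$ at $z_\pm$ do not meet $B_r$. Hence $|t|\le1+\beta|s|$ on $\overline\Omega$, with $\beta=R/r^2$. On $\overline\Omega\setminus I$ put
\[
\sigma=\frac{|s|}{1+2\beta|s|},\qquad\tau=\frac t{1+2\beta|s|}.
\]
Then $c|s|\le\sigma\le|s|$, $1-|\tau|\ge\beta\sigma$ and $|x-Z(\tau)|\le C\sigma$. This time define $a$ by
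\[
a(0)=0,\qquad a'(\sigma)=\log\sigma+\int_0^\sigma\frac{\theta(\xi)}\xi\,d\xi,
\]
so that $\sigma a''=1+\theta(\sigma)$ and $|a(\sigma)/\sigma-\log\sigma|\le C$. Let
\[
\psi=\frac{1+2\beta|s|}k\big(a(\sigma)+\sigma\gamma(\tau)\big)=\frac{|s|}k\Big(\frac{a(\sigma)}\sigma+\gamma(\tau)\Big).
\]
By \eqref{detPsi} and \eqref{proj}, the function $\psi$ is convex on each side of $I$ and, for $C_*$ large,
\[
\det D^2_x\psi\ge(1+2\beta|s|)^{-4}\big(1+\theta(\sigma)\big)g(\tau)\ge f(x).
\]
By \eqref{gam},
\begin{equation}\label{psib}
k^{-1}|s|\log|s|-C|s|\le\psi\le C|s|.
\end{equation}

For $N'\ge0$, let $\eps=e^{-kN'}$ and $\psi_+=\max\{N'|s|+\psi,0\}$, extended by zero on $I$. By \eqref{psib}, $\psi_+$ is continuous on $\overline\Omega$ and $0\le\psi_+\le(N'+C)|s|$. At each point of $I\cap\Omega$ we have $\psi/|s|\to-\infty$, so $\psi_+$ vanishes near that point. Thus $\psi_+$ is locally convex in $\Omega$, and hence convex. By \eqref{psib} again, there is a universal $C_3$ such that $\psi_+>0$ on $\{|s|>C_3\eps\}$. On this set $\det D^2\psi_+\ge f$.

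For the remaining strip we use the convex function
\[
\chi=\sqrt{s^2+\eps^2(1+t^2)}-\sqrt2\,\eps.
\]
It satisfies $-\eps\le\chi\le(1+\beta)|s|$ on $\overline\Omega$, and
\[
\det D^2_x\chi=L^{-2}\big(1+\eps^{-2}s^2+t^2\big)^{-2}\ge c\quad\text{on }\Omega\cap\{|s|\le C_3\eps\}.
\]
Consequently $\underline u=\psi_++C\chi$ satisfies, for a suitable $C$ and a universal $C_4$,
\[
\det D^2\underline u\ge f,\qquad-C\eps\le\underline u\le(N'+C_4)|s|.
\]
Take $N'=N-C_4$. The comparison principle gives $u_N\ge\underline u\ge-Ce^{-kN}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It remains to prove the lower bound in \eqref{two}. Let $N\ge C$ and $\eps=e^{-kN}$. Let $\ell$ be the supporting affine function of $u_N$ at the origin, and put $u=u_N-\ell$. The numbers $u(z_\pm)=-\ell(z_\pm)$ are nonnegative. A convex combination of them, with weights at least $r/(2R)$, equals $-u_N(0)$, which is at most $C\eps$. Hence
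\begin{equation}\label{ends}
0\le u(z_\pm)=-\ell(z_\pm)\le C\eps,
\end{equation}
and Lemma \ref{lemH} gives $|D^2u(0)|\ge ce^{kN}$.

To bound the height of $u$, apply Lemma \ref{lemtri} with $y_\pm=z_\pm$, $\delta=C\eps$ and $P=\pm r\nu$. Together with Lemma \ref{lemsub}, it yields
\[
rN-C\le u(\pm r\nu)\le rN+C\eps\mp r\,\partial_\nu\ell.
\]
Thus $|\partial_\nu\ell|\le C$. By \eqref{ends} it follows that $|\ell|\le C$ in $\Omega$, and so $u\le Nd(I)+C_5$ with $C_5$ universal. Given $M\ge C$, choose $N=(M-C_5)/d(I)$. Then
\[
H(M)\ge c\,e^{k(I)M/d(I)}.
\]
The constants do not depend on $I$, and we take the supremum over $I$.
\end{proof}

\subsection{Constant right hand side}

Now let $f\equiv1$ and $\Omega=B_1$. Convex solutions of $\det D^2u=1$ in a planar domain are real analytic. By the interior estimates, a locally uniformly convergent sequence of such solutions converges in $C^2_{\rm loc}$. The next lemma is the classical counting argument, as used in \cite{FO}.

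\begin{lemma}\label{lemnod}
Let $E$ be a bounded convex domain containing the origin. Let $u,v\in C(\overline E)$ be distinct convex solutions of $\det D^2u=1$ whose derivatives of order at most two agree at the origin. Then $\{u>v\}\cap\partial E$ has at least three connected components.
\end{lemma}

\begin{proof}
The analytic function $w=u-v$ satisfies $a^{ij}w_{ij}=0$, where $(a^{ij})$ is the cofactor matrix of $D^2u+D^2v$. By the strong maximum principle, $w$ has no local extremum in $E$. The first nonzero term of its Taylor series at $0$ has degree at least three, and is harmonic after a linear change of variables. So there are three short segments issuing from $0$ on which $w>0$ away from $0$, and any two of them are separated on both sides by segments on which $w<0$.

Suppose that two of the three lie in the same component of $\{x\in\overline E:w(x)>0\}$. Joining initial pieces of them by a polygonal arc in that component, we obtain a simple closed polygon in $\overline E$ on which $w\ge0$ and which encloses points where $w<0$. Then $w$ has a local minimum in $E$, a contradiction. Hence $\{w>0\}$ has at least three components. Each of them meets $\partial E$, because $w$ has no local maximum in $E$.
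\end{proof}

Our comparison functions are defined on the inscribed square $Q=\{|x_1|+|x_2|<1\}$.

\begin{lemma}\label{lemsq}
Let $N\ge0$ and $K=e^{\pi N/2}$. Let $V_N$ be the convex solution of $\det D^2V_N=1$ in $Q$ with $V_N=N|x_1|$ on $\partial Q$. Then $DV_N$ is unbounded, $DV_N(0)=0$, and
\begin{equation}\label{V0}
D^2V_N(0)=\diag(K,K^{-1}),\qquad
m_N:=-V_N(0)=\frac2\pi\int_0^1\arsinh\Big(\frac1K\sin\frac{\pi t}2\Big)dt.
\end{equation}
As $N\to\infty$, the functions $KV_N(x_1/K,x_2)$ converge locally uniformly in $\mathbb R\times(-1,1)$ to a smooth function $V_\infty$ with $\partial_{11}V_\infty(0)=1$.
\end{lemma}

\begin{proof}
Write $(\xi,\eta)=\frac\pi2(x_1,x_2)$ and
\begin{gather*}
A=K\cos^2\xi+K^{-1}\sin^2\eta,\qquad B=K\sin^2\xi+K^{-1}\cos^2\eta,\\
J=\cos^2\xi\cos^2\eta-\sin^2\xi\sin^2\eta=\cos(\xi+\eta)\cos(\xi-\eta).
\end{gather*}
These functions are positive in $Q$. Define smooth functions $p,q$ in $Q$ by
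\begin{equation}\label{pq}
\sinh p=\sin\xi\,\sqrt{KA/J},\qquad\sinh q=\sin\eta\,\sqrt{B/(KJ)}.
\end{equation}
Then $\cosh p=\cos\xi\sqrt{KB/J}$ and $\cosh q=\cos\eta\sqrt{A/(KJ)}$, and therefore
\[
\sinh(p+i\eta)=K\sin(\xi+iq).
\]
Since $\cosh(p+i\eta)\ne0$, differentiation gives $d(p+i\eta)\wedge d(\xi+iq)=0$. The real and imaginary parts of this identity are
\[
p_\eta=q_\xi,\qquad p_\xi q_\eta-p_\eta q_\xi=1.
\]
Hence $\frac2\pi(p,q)=DV$ for a function $V$ with $\det D^2V=1$. By \eqref{pq}, $V$ is even in each variable and $D^2V(0)=\diag(K,K^{-1})$. In particular $V$ is convex. Its gradient grows at most logarithmically at $\partial Q$, so $V$ extends continuously to $\overline Q$.

On the open side of $Q$ in the first quadrant we have $\xi+\eta=\pi/2$, and so $A/B=\sin^2\eta/\sin^2\xi$. As $x$ approaches this side, $p,q\to\infty$ and $\sinh p/\sinh q\to K$, locally uniformly. Thus
\[
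\partial_1V-\partial_2V\to\frac2\pi\log K=N.
\]
By symmetry, $V-N|x_1|$ is constant on $\partial Q$, and we may take $V=V_N$. On the $x_2$-axis we have $\sinh q=K^{-1}\sin\eta$, which gives the formula for $m_N$.

Finally, as $N\to\infty$ we have $Km_N\to4/\pi^2$. By \eqref{pq}, the gradient of $KV_N(x_1/K,x_2)$ converges locally uniformly to
\[
\frac2\pi\Big(\arsinh\frac\xi{\cos\eta},\ \tan\eta\,\sqrt{\xi^2+\cos^2\eta}\Big).
\]
This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For a normalised solution $u\le M$ and $0<\varrho<1$, put $u^\varrho(x)=\varrho^{-2}u(\varrho x)$. This is a normalised solution which is smooth on $\overline{B_1}$ and has the same Hessian at $0$. By convexity, $u^\varrho\le M/\varrho$.

(i) After a rotation, $D^2u(0)=\diag(K,K^{-1})$ with $K=e^{\pi N/2}$ and $N\ge0$. Apply Lemma \ref{lemnod} to $u^\varrho$ and $v=V_N+m_N$ in $Q$. The difference $u^\varrho-v$ is convex on each side of $Q$, so each component of $\{u^\varrho>v\}\cap\partial Q$ contains a vertex. Hence $u^\varrho>v$ at three vertices, one of which is $(1,0)$ or $(-1,0)$. Thus $M/\varrho>N+m_N$. Letting $\varrho\to1$, we obtain
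\[
M\ge N+m_N>\frac2\pi\log|D^2u(0)|.
\]

(ii) Let $N\ge1$ and $\mu=N^{-1/3}$. The convex function
\[
W=N|x_1|+\frac\mu2x_1^2+\frac1{2\mu}\big((|x_1|+|x_2|)^2-1\big)
\]
has Hessian determinant $1$ in each open quadrant, so $\det D^2W\ge1$ in $\mathbb R^2$. On $\partial B_1$,
\[
W\le N|x_1|+\frac{|x_2|}\mu+\frac\mu2\le\sqrt{N^2+\mu^{-2}}+\frac\mu2\le N+\mu.
\]
Let $u$ solve $\det D^2u=1$ in $B_1$ with $u=W$ on $\partial B_1$. Then $W\le u\le N+\mu$, and $Du(0)=0$ by symmetry. On $\partial Q$ we have
\[
N|x_1|\le u\le(N+\mu/2)|x_1|.
\]
The first inequality follows from $u\ge W$, and the second from convexity and the values of $u$ at the vertices. By comparison,
\[
V_N\le u\le V_{N+\mu/2}\quad\text{in }Q.
\]
Let $N\to\infty$, with $K=e^{\pi N/2}$. Since $\mu\to0$, Lemma \ref{lemsq} shows that the solutions $Ku(x_1/K,x_2)$ converge to $V_\infty$ locally uniformly, and hence in $C^2_{\rm loc}$. Thus $u_{11}(0)/K\to1$.

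The normalised solution $u-u(0)$ has height at most $N+\mu+m_N$. This bound is continuous in $N$ and equals $N+o(1)$. Hence $\liminf_{M\to\infty}H(M)e^{-\pi M/2}\ge1$, and (i) gives the reverse inequality.

(iii) The functions $U_{\tau,j}$ in \eqref{Utau} are even in each variable and nonpositive on the $x_2$-axis. By comparison,
\[
\tfrac12(|x|^2-1)\le U_{\tau,j}\le\tau,\qquad0\le U_{\tau',j}-U_{\tau,j}\le\tau'-\tau\quad\text{for }\tau'>\tau.
\]
The same properties hold for $U_\tau$. In particular $U_\tau(0,x_2)\to0$ as $x_2\to1$, so the strong maximum principle gives $U_{\tau'}-U_\tau<\tau'-\tau$ in $B_1$. Therefore
\[
M(\tau):=\tau-U_\tau(0)
\]
is an increasing homeomorphism from $[0,\infty)$ to $[\frac12,\infty)$.

The functions $K_j(\tau)=|D^2U_{\tau,j}(0)|$ and $K(\tau)=|D^2U_\tau(0)|$ are continuous, and $K_j\to K$ pointwise. For $j\ge\tau$ we have $U_{\tau,j}\ge\tau|x_1|$ on $\partial B_1$. So Lemma \ref{lemsub} gives $U_{\tau,j}(0)\ge-Ce^{-\pi\tau/2}$ for large $\tau$, and Lemma \ref{lemH} shows that $K(\tau)\to\infty$ as $\tau\to\infty$.

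The solution $U_\tau-U_\tau(0)$ is normalised and has height at most $M(\tau)$. It remains to exclude a normalised solution $u\le M(\tau)$ with $K_0:=|D^2u(0)|>K(\tau)$. Given such a solution, choose $\tau<\tau_1<\tau_2$ with $K(\tau_1)<K_0<K(\tau_2)$. Then choose $\varrho<1$ with $M(\tau)/\varrho<M(\tau_1)$.

For every large $j$ there is $\tau'\in(\tau_1,\tau_2)$ with $K_j(\tau')=K_0$. Put $v=U_{\tau',j}-U_{\tau',j}(0)$, and rotate $u^\varrho$ so that its Hessian at $0$ equals that of $v$. On $\partial B_1\cap\{j|x_1|\ge\tau'\}$ we have
\[
v=\tau'-U_{\tau',j}(0)\ge M(\tau')>u^\varrho.
\]
The rest of the circle consists of two short arcs centred at $(0,\pm1)$. The Lipschitz constant of $u^\varrho$ does not depend on $j$. Hence, for large $j$, the function $u^\varrho-v$ decreases strictly along each of these arcs as one moves away from its centre. So $\{u^\varrho>v\}\cap\partial B_1$ has at most two components, which contradicts Lemma \ref{lemnod}.
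\end{proof}

\subsection{Remarks}

\begin{itemize}
\item[(i)] Estimate \eqref{est1} also holds for normalised convex $C^2$ solutions of $\det D^2u=F(x,u,Du)$, if $\lambda\le F\le\Lambda$ and $F$ has the Dini modulus $\omega$ in all its variables. Indeed, Corollary \ref{com} applies with $f\equiv\lambda$. In the proof of Lemma \ref{lemH} we have $Du=|\det A|A^{-T}Dv$, and $|\det A|\,\|A^{-1}\|=\|A\|\le R$. By Caffarelli's interior $C^{1,\alpha}$ estimate \cite{C91}, $(x,u,Du)$ is a H\"older continuous function of $y$ on $\{v<\frac12\min v\}$, with universal bounds. So the right hand side has a universal Dini modulus there, and (F3) applies to this smaller section.

\item[(ii)] Continuity of $f$ alone does not give a $C^2$ bound \cite{W95}. In fact, a standard construction shows that the estimate fails for every concave modulus with $\int_0^1\omega(s)s^{-1}ds=\infty$. Given $K>1$ and $\eps>0$, the divergence allows us to choose a smooth function $a:(0,1)\to[0,\log K]$ which equals $\log K$ near $0$, vanishes near $1$, and satisfies $|s^ia^{(i)}(s)|\le\eps\omega(s)$ for $i=1,2,3$. Let
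\[
u=\tfrac12\big(e^{a(|x|)}x_1^2+e^{-a(|x|)}x_2^2\big),\qquad f=\det D^2u.
\]
For small $\eps$ we have $|f-1|+|x||Df|\le C(K)\,\eps\,\omega(|x|)$. Hence, if $\eps$ is small enough, $u$ is convex in $B_1$, $\frac12\le f\le2$, and $f$ has modulus of continuity $\omega$. But $\sup u=\frac12$, while $|D^2u(0)|=K$ is arbitrary.
\end{itemize}

\end{document}
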